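# Genuine tripartite non-Gaussian entanglement from three-mode down-conversion at any temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

Three-mode spontaneous parametric down-conversion (3SPDC) produces genuine tripartite entanglement that covariances cannot reveal. So far, that entanglement has been certified only for cold fields. We show that the restriction comes from the witnesses and not from the process.

First, we construct a sixth-order witness that compares the brightness of the field with conserved quantities. With it we prove that ideal 3SPDC genuinely entangles a thermal input of any positive temperature, even if each mode then loses any fraction below two thirds of its photons. This holds at every time except exact revivals of the vacuum, and it survives sufficiently weak Kerr terms.

Second, we improve the fourth-order witness used in experiments, without new measurements. The new threshold is optimal in an explicit weak-field region. The states that prove optimality also show that an earlier proposed improvement is invalid.

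## 1 Introduction

### 1.1 Objectives

A superconducting parametric oscillator can split one pump photon into three [1]. Agustí *et al.* [2], in the central work of the thesis [3], showed that the output is genuinely entangled whenever

$$
G_1=|\langle a_1a_2a_3\rangle|-\sum_{i=1}^3\sqrt{\langle N_i\rangle\langle N_jN_k\rangle}
$$

is positive. Here $N_i=a_i^\dagger a_i$, and $j,k$ label the two modes other than $i$. Their simulations detected genuine entanglement for $\beta\omega_1>1.6$ and were inconclusive at higher temperatures. The thesis also proposed a variant $G_2$, with a maximum in place of the sum.

Since then, Jarvis-Frain *et al.* [4] have measured $G_1>0$, with mean total photon numbers up to about $0.2$. Zhang *et al.* [5] built a hierarchy of higher-moment criteria and evaluated it numerically for vacuum input. Wei and Tan [6] studied the steady state. Tian *et al.* [7] tested full inseparability, a weaker property, numerically at finite temperature. In 2026, Hillery [8] gave operator generalizations of $G_1$ and $G_2$, and Laurora *et al.* [9] found Bell violations that do not reach the genuine entanglement bound.

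To our knowledge, none of these works decides whether 3SPDC generates genuine entanglement from a hot input. The two-mode process suggests a threshold: with coupling $g$, it entangles thermal modes of occupation $\bar n$ only once $e^{2gt}>2\bar n+1$ [10]. Our main objective is to prove that the three-mode process has no such threshold. Our second objective is to get more out of the moments that are already being measured.

### 1.2 Navigating this paper

Section 2 describes the model and states the main result. Section 3 constructs the witness, and section 4 uses it to prove that result. Section 5, which can be read independently, improves $G_1$ and refutes $G_2$. Section 6 discusses the scope of the results.

### 1.3 Minimal introduction to genuine entanglement

A state is *biseparable* if it is a mixture, discrete or continuous, of pure states that each factorize across one of the cuts $1|23$, $2|13$, $3|12$. Any other state is *genuinely entangled*. Operations on individual modes, including probabilistic filters, preserve biseparability. It is therefore enough to detect genuine entanglement after such operations.

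## 2 Three-mode down-conversion with thermal noise, Kerr terms and loss

### 2.1 The model

We set $\hbar$ and the three-photon coupling to one and define

$$
A=a_1a_2a_3,\qquad X=A+A^\dagger,\qquad s=\tfrac13(N_1+N_2+N_3).
$$

The rotating-wave Hamiltonian is

$$
H=X+Q,\qquad |Q|\le\chi s^2,\qquad 0\le\chi\le1, \tag{1}
$$

where $Q$ is a real function of the photon numbers. It covers Kerr and cross-Kerr terms, such as those of [4], and small detunings. The ideal process is $\chi=0$.

The Fock states with given differences $N_i-N_j$ form a *ladder*, on which $H$ is a real tridiagonal matrix. Such matrices have self-adjoint extensions, but for higher-order squeezing the extension need not be unique [11]. We allow any extension on each ladder, and all our estimates are independent of that choice. Thus $U=e^{-iHt}$ is unitary and conserves the number differences.

The input $\rho_0$ is a product of thermal states with occupations $\bar n_i>0$, and we write $\nu=1+\max_i\bar n_i$. After the interaction, mode $i$ crosses a pure-loss channel of transmissivity $\eta_i$. We call the resulting state $\rho_{\rm out}$.

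### 2.2 The temperature limit of $G_1$ and its removal

By the Cauchy–Schwarz inequality, any state obeys $|\langle A\rangle|^2\le\langle N_i+1\rangle\langle N_jN_k\rangle$. Hence

$$
G_1\le|\langle A\rangle|\left(1-\sum_i\sqrt{\frac{\langle N_i\rangle}{\langle N_i\rangle+1}}\right),
$$

and $G_1$ detects nothing once all $\langle N_i\rangle\ge1/8$.

The thermal weights decrease along each ladder, so $U$ cannot increase the total probability of the lowest rungs. Therefore $\langle N_i\rangle_{\rm out}\ge\eta_i\bar n_i$. If all $\eta_i\bar n_i\ge1/8$, then $G_1$ fails on $\rho_{\rm out}$ at every time. Nevertheless, we will prove the following.

> **Main result.** Fix $\eta\in(1/3,1]$, an integer $\ell\ge1$, a number $\delta>0$ and any occupations $\bar n_i>0$. There is $\chi_0>0$ such that $\rho_{\rm out}$ is genuinely entangled whenever $\chi\le\chi_0$, all $\eta_i\ge\eta$, and
> $$|\langle\ell\ell\ell|U|000\rangle|\ge\delta. \tag{2}$$
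> If all $\bar n_i\ge1$, one can take $\chi_0=c_0\nu^{-12}$, where $c_0>0$ depends only on $\eta,\ell,\delta$.
>
> In particular, at any positive temperature and for all $\eta_i>1/3$:
>
> (a) For each $0<t\le3/4$, the output is genuinely entangled for all sufficiently small $\chi$.
>
> (b) For $\chi=0$, it is genuinely entangled at every $t>0$, except possibly at the multiples of a single time $t_r>3/4$ at which the vacuum returns exactly to itself.

This entanglement is non-Gaussian in the sense of [3]. The output commutes with the number differences, so its covariances, when finite, are those of a product of thermal states.

## 3 Entanglement witness construction

The ideal dynamics conserves $X$ and the number differences while it creates photons. We will show that a biseparable state cannot be bright while keeping both small. Photon-number fluctuations have been paired with phase-sensitive moments in two-mode criteria [12, 13]. Here we need one bound that holds for all three cuts.

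### 3.1 Genuine entanglement witness

Define

$$
Z=2s+1,\qquad D=\tfrac12\sum_i(N_j-N_k)^2,\qquad E=\tfrac12\sum_iN_i(N_j-N_k)^2 .
$$

With $M=N_1N_2+N_2N_3+N_3N_1$, normal ordering gives

$$
X^2=A^2+A^{\dagger2}+2N_1N_2N_3+M+3s+1. \tag{3}
$$

Take a pure state that factorizes across $1|23$ and has finite $\langle s^3\rangle$. Put $B=a_2a_3$ and $h=(N_2+N_3)/2$. We apply the Cauchy–Schwarz inequality on each side of the cut, as Hillery and Zubairy do [14], but with a weight:

$$
|\langle a_1^2\rangle|^2\le\langle N_1(N_1-1)\rangle,\qquad
|\langle B^2\rangle|^2\le\langle h+1\rangle\langle B^{\dagger2}(h+1)^{-1}B^2\rangle .
$$

The last operator is diagonal in the Fock basis. It equals $N_2N_3(N_2-1)(N_3-1)/(h-1)$ when $N_2,N_3\ge2$, and it vanishes otherwise. In both cases it is at most $N_2N_3(h-1)$. Multiplying the two inequalities and using $2\sqrt{xy}\le x+y$ gives

$$
2|\langle A^2\rangle|\le\langle F\rangle,\qquad F=N_1(N_1-1)(h+1)+N_2N_3(h-1). \tag{4}
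$$

We now remove the dependence on the cut. Let $\Delta=N_1-h$ and $d=(N_2-N_3)/2$. Then

$$
N_1=s+\tfrac23\Delta,\qquad h=s-\tfrac13\Delta,\qquad N_2N_3=h^2-d^2,\qquad D=\Delta^2+3d^2 .
$$

The cubic part of $F$ is $h(N_1^2+N_2N_3)=2N_1N_2N_3+E-2N_1d^2$. Equations (3) and (4) therefore imply

$$
\begin{aligned}
\langle X^2+E\rangle&\ge\langle 1+2N_1+2h+3N_1h+2N_2N_3-N_1^2\rangle\\
&=\left\langle Z^2-\tfrac13(5s-2)\Delta-\tfrac89\Delta^2-2d^2\right\rangle\\
&\ge\langle Z^2-Z\sqrt D-D\rangle .
\end{aligned}
$$

The last step uses $|5s-2|\le3Z$ and $|\Delta|\le\sqrt D$.

The final inequality is symmetric in the modes and linear in the state. Hence it holds for every cut and for every biseparable mixture. Since $\langle Z\sqrt D\rangle\le\sqrt{\langle Z^2\rangle\langle D\rangle}$, we obtain our first witness.

> **Sixth-order witness.** A state with finite $\langle s^3\rangle$ is genuinely entangled if
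> $$G_3=\langle Z^2\rangle-\langle X^2+E+D\rangle-\sqrt{\langle Z^2\rangle\langle D\rangle}>0. \tag{5}$$

For example, a state with equal photon numbers and the vacuum value $\langle X^2\rangle=1$ has $G_3=4\langle s^2+s\rangle$, which grows with its brightness.

With the convention $\langle O\rangle=\operatorname{Tr}\sigma O$, the witness is homogeneous in $\sigma$. We may thus apply it to unnormalized states.

### 3.2 Effects of loss on the witness

Let $\mathcal L_\eta$ be pure loss of transmissivity $\eta$ on every mode. Its adjoint $\mathcal L_\eta^*$ multiplies a normally ordered monomial of degree $2r$ by $\eta^r$. Using Eq. (3), together with $E={:}E{:}+M$, $D={:}D{:}+3s$ and $M\le3s^2$, we get

$$
\begin{aligned}
\mathcal L_\eta^*(X^2)&\le X^2+3\eta^2(1-\eta)s^2+3s+1,\\
\mathcal L_\eta^*(E)&\le E+3\eta^2(1-\eta)s^2,\\
\mathcal L_\eta^*(D)&\le D+s .
\end{aligned}
$$

In addition, $4\eta^2s^2+1\le\mathcal L_\eta^*(Z^2)\le Z^2$. The lower bound follows from Jensen's inequality, and the upper bound holds because loss only removes photons. Finally, $E\le3sD$. Altogether,

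$$
G_3(\mathcal L_\eta\sigma)\ge2\eta^2(3\eta-1)\langle s^2\rangle_\sigma-\langle X^2+3sD+D+4s\rangle_\sigma-\sqrt{\langle Z^2\rangle_\sigma\langle D+s\rangle_\sigma}. \tag{6}
$$

Summarizing, for $\eta>1/3$ the witness is positive once $\langle s^2\rangle$ is large compared with $\langle X^2\rangle$ and $\langle D^2\rangle$, and compared with one.

## 4 Detection of genuine entanglement at any temperature

It remains to show that 3SPDC makes $\langle s^2\rangle$ large enough, even at short times. The relevant feature is a tail of the photon distribution that no finite order of perturbation theory captures.

### 4.1 The tail of the photon distribution

Write $U_{kn}=\langle kkk|U|nnn\rangle$ for the evolution on the ladder of the vacuum.

> **Tail bound.** Given $\ell$ and $\delta$, there are an integer $n_0$ and a constant $0<c\le1$ such that Eq. (2) implies
> $$\theta_k:=\sum_{n=0}^{n_0}\left(|U_{kn}|^2+|U_{k+1,n}|^2\right)\ge c\,k^{-3/2} \tag{7}$$
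> for every $k\ge\ell$ with $\chi k^2\le c$.

The idea is that, without this tail, $U$ would act almost as multiplication by an analytic function that is bounded on a large disc. Such a function is almost constant, and then the vacuum could not evolve.

**Orthogonal polynomials.** On this ladder, the off-diagonal entries of $H$ are $b_k=(k+1)^{3/2}$, and its diagonal entries obey $|Q_k|\le\chi k^2$. Define polynomials by $P_{-1}=0$, $P_0=1$ and

$$
b_kP_{k+1}(z)+b_{k-1}P_{k-1}(z)=zP_k(z). \tag{8}
$$

By Favard's theorem [15], they are orthonormal for some probability measure $\mu$ on the real line.

We bound them by Berezanskii's argument [15]. Put $y_k=\sqrt{b_k}\,|P_k(z)|$. Since $b_{k-1}b_{k+1}\le b_k^2$ and $b_{k+1}\le4b_k$, Eq. (8) gives $y_{k+1}\le y_{k-1}+2|z|y_k/b_k$. Hence $y_k\le\prod_j(1+2|z|/b_j)$. As $\sum_j1/b_j<3$,

$$
|P_k(z)|\le e^{6|z|}(k+1)^{-3/4}. \tag{9}
$$

The series $S(z)^2=\sum_k|P_k(z)|^2$ therefore converges uniformly on discs, and $S\ge1$. Set $R=19b_\ell/\delta$, and choose $n_0$ so that

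$$
\sum_{n\le n_0}|P_n(z)|^2\ge\tfrac14S(z)^2\qquad\text{on }|z|=R. \tag{10}
$$

**An approximate recurrence.** Fix $k\ge\ell$ and define the polynomials

$$
F_n(z)=\sum_{j=0}^kP_j(z)U_{jn}.
$$

Fock states lie in the domain of $H$, so $(HU)_{jn}=(UH)_{jn}$. Multiply this identity by $P_j$, sum over $j\le k$ and use Eq. (8). The result is

$$
b_nF_{n+1}+b_{n-1}F_{n-1}=zF_n+r_n,
$$

where

$$
r_n=b_k\left(P_kU_{k+1,n}-P_{k+1}U_{kn}\right)+\sum_{j\le k}(Q_j-Q_n)P_jU_{jn}.
$$

For $|z|=R$ and $n\le n_0$, Eq. (9) and the Cauchy–Schwarz inequality give

$$
|r_n|\le2e^{6R}(k+1)^{3/4}\sqrt{\theta_k}+\chi(k^2+n_0^2)S(z).
$$

The differences $F_n-P_nF_0$ obey the same recurrence as $F_n$, and they vanish at $n=0$. Iterating $n_0$ times, we find on that circle

$$
\Big(\sum_{n\le n_0}|F_n-P_nF_0|^2\Big)^{1/2}\le C_1\left(k^{3/4}\sqrt{\theta_k}+\chi k^2\right), \tag{11}
$$

where $C_1$ depends only on $R$ and $n_0$. Choose $0<c\le1$ with $C_1(\sqrt c+c)\le1$.

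**The contradiction.** Suppose that $\chi k^2\le c$ but Eq. (7) fails. Then the left side of Eq. (11) is at most $1$. Unitarity gives $\sum_n|F_n|^2\le S^2$. With Eq. (10) and the triangle inequality,

$$
\tfrac12S|F_0|\le S+1\le2S .
$$

Thus $|F_0|\le4$ on the circle, and hence on the disc. The Schwarz lemma yields

$$
|F_0(\lambda)-F_0(0)|\le8|\lambda|/R\qquad\text{for }|\lambda|\le R .
$$

In $L^2(\mu)$ we have $\|F_0\|\le1$, so $\|F_0-F_0(0)\|\le5$. Because $1\le\ell\le k$, orthonormality gives

$$
U_{\ell0}=\int P_\ell(\lambda)\,[F_0(\lambda)-F_0(0)]\,d\mu(\lambda).
$$

Split the integral at $|\lambda|=R$, and use $1\le|\lambda|/R$ on the outer part. Then

$$
|U_{\ell0}|\le\frac{8+5}{R}\,\|\lambda P_\ell\|=\frac{13}{R}\sqrt{b_\ell^2+b_{\ell-1}^2}\le\frac{13\sqrt2}{19}\,\delta<\delta .
$$

This contradicts Eq. (2), and the tail bound follows.

### 4.2 A local filter

For $\chi=0$, this tail makes the photon-number moments infinite. We therefore evaluate the witness on a filtered state. For an integer $L\ge\ell$, put

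$$
\Phi=e^{-s/L},\qquad\sigma=\Phi\,U\rho_0U^\dagger\,\Phi .
$$

All moments of $\sigma$ are finite, and $\operatorname{Tr}\sigma\le1$.

Although $\Phi$ is written before the loss, it can be implemented after it, by an identity familiar from noiseless attenuation and amplification [16]. First add loss locally until every transmissivity equals $\eta$. The single-mode Kraus operators are

$$
K_j^\eta=\frac{(1-\eta)^{j/2}}{\sqrt{j!}}\,\eta^{N/2}a^j .
$$

Define

$$
x=e^{-2/(3L)},\qquad\eta'=1-\frac{1-\eta}{x},\qquad y=\frac{\eta'x}{\eta}.
$$

We take $L$ large enough that $\eta'\ge(\eta+1/3)/2$. Then $0<y<1$, and $a^jx^{N/2}=x^{(N+j)/2}a^j$ gives $K_j^{\eta'}x^{N/2}=y^{N/2}K_j^\eta$.

Consequently, applying $y^{N_i/2}$ to each output mode produces $\mathcal L_{\eta'}\sigma$. It suffices to prove that $G_3(\mathcal L_{\eta'}\sigma)>0$.

### 4.3 Evaluation of the witness

Assume Eq. (2), $L\ge\nu^4$ and $4\chi L^2\le c$. Below, $C$ denotes absolute constants. We estimate the terms of Eq. (6) in turn.

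**Brightness.** Let $p$ be the thermal probability of $|n_0n_0n_0\rangle$. Every $|nnn\rangle$ with $n\le n_0$ has at least that probability. The tail bound gives

$$
f:=\langle s^2\rangle_\sigma\ge\tfrac12\,p\,e^{-4}L^2\sum_{k=L}^{2L-1}\theta_k\ge c_1\,p\,L^{3/2}, \tag{12}
$$

with $c_1=2^{-5/2}e^{-4}c$.

**Number differences.** The operator $D$ commutes with $U$ and $\Phi$, and $\Phi\le1$. Hence

$$
\langle D^2\rangle_\sigma\le\langle D^2\rangle_{\rho_0}\le C\nu^4\le CL. \tag{13}
$$

**Three-photon quadrature.** Let $\psi=U|\mathbf n\rangle$ for any Fock state $|\mathbf n\rangle$. Then $H\psi=(X+Q)\psi$ componentwise in the Fock basis, and $\|H\psi\|=\|H|\mathbf n\rangle\|$. Since $\Phi A=e^{1/L}A\Phi$ and $\Phi A^\dagger=e^{-1/L}A^\dagger\Phi$,

$$
X\Phi\psi=\Phi H\psi-Q\Phi\psi-(e^{1/L}-1)A\Phi\psi+(1-e^{-1/L})A^\dagger\Phi\psi .
$$

Here $\|Q\Phi\|\le\chi L^2\le1$. Both $\|A\Phi\|$ and $\|A^\dagger\Phi\|$ are at most $\sup_{s\ge0}(1+s)^{3/2}e^{-s/L}\le CL^{3/2}$. It follows that

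$$
\|X\Phi\psi\|\le\|H|\mathbf n\rangle\|+C\sqrt L .
$$

The thermal average of $\|H|\mathbf n\rangle\|^2=\prod_in_i+\prod_i(n_i+1)+Q(\mathbf n)^2$ is at most $C\nu^4$. Therefore

$$
\langle X^2\rangle_\sigma\le CL. \tag{14}
$$

**Choice of the filter.** Suppose that $f\ge L$. The Cauchy–Schwarz inequality and Eq. (13) give

$$
\langle sD\rangle_\sigma\le C\sqrt{Lf},\qquad\langle D+s\rangle_\sigma\le C\sqrt f,\qquad\langle Z^2\rangle_\sigma\le9f .
$$

Also, $2\eta'^2(3\eta'-1)\ge(3\eta-1)/9$. Inserting these bounds and Eq. (14) into Eq. (6), we obtain

$$
\frac{G_3(\mathcal L_{\eta'}\sigma)}{f}\ge\frac{3\eta-1}{9}-C\left(\frac Lf\right)^{1/4}. \tag{15}
$$

Now choose

$$
L=\left\lceil C_0(p^{-2}+\nu^4)\right\rceil,\qquad\chi_0=\frac{c}{4L^2}.
$$

Equation (12) gives $f/L\ge c_1\sqrt{C_0}$. If $C_0$ is large enough, depending only on $\eta,\ell,\delta$, then all our assumptions on $L$ and $f$ hold and the right side of Eq. (15) is positive. Thus $\rho_{\rm out}$ is genuinely entangled.

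When all $\bar n_i\ge1$, we have $p\ge8^{-n_0}\nu^{-3}$. Then $L=O(\nu^6)$, which gives $\chi_0\ge c_0\nu^{-12}$.

### 4.4 Interaction times

Finally, we check Eq. (2). We have $H|000\rangle=|111\rangle$ and

$$
H^2|000\rangle=|000\rangle+Q_1|111\rangle+\sqrt8\,|222\rangle .
$$

The vacuum therefore has $\langle H^2\rangle=1$ and $\langle H^4\rangle\le10$. For $t>0$ and every real $\lambda$, we have $\lambda\sin\lambda t\ge\lambda^2t-\lambda^4t^3/6$. By the spectral theorem,

$$
|U_{10}|\ge\langle000|H\sin Ht|000\rangle\ge t-\tfrac53t^3\ge\frac t{16}\qquad\text{for }0<t\le\tfrac34 .
$$

Taking $\ell=1$ and $\delta=t/16$ proves part (a).

For $\chi=0$, any $\ell$ and $\delta$ are admissible, and Eq. (2) holds for some pair unless $U|000\rangle\propto|000\rangle$. The times at which that happens form a subgroup of $\mathbb R$ that misses $(0,3/4]$. This subgroup is either $\{0\}$ or $t_r\mathbb Z$ with $t_r>3/4$. This proves part (b) and completes the proof of the main result.

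## 5 Improvement of the fourth-order witness

The witness $G_3$ needs sixth moments. We now return to the seven moments in $G_1$, namely $\langle A\rangle$, $n_i=\langle N_i\rangle$ and $m_i=\langle N_jN_k\rangle$.

The derivation of $G_1$ assigns all the photons of mode $i$ to the cut $i|jk$. But the other two cuts also need photons in that mode, to form their pairs. This suggests replacing $n_i$ with

$$
v_i=n_i-m_j-m_k=\langle N_i(1-N_j-N_k)\rangle .
$$

### 5.1 A lower threshold

Let $\kappa=\sqrt2-1$, so that $1-2\kappa=\kappa^2$. Take any $0<\alpha_i\le\sqrt\kappa$ and put $\beta_i=\alpha_i^{-1}-\alpha_j-\alpha_k$. We claim that biseparable states obey

$$
2|\langle A\rangle|\le\sum_i(\alpha_in_i+\beta_im_i)=\sum_i\left(\alpha_iv_i+\frac{m_i}{\alpha_i}\right). \tag{16}
$$

By convexity and relabeling, it is enough to consider a product across $1|23$. There $m_2=n_1n_3$ and $m_3=n_1n_2$, so the middle expression equals

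$$
n_1(\alpha_1+\beta_2n_3+\beta_3n_2)+(\alpha_2n_2+\alpha_3n_3+\beta_1m_1).
$$

Put $w=1+\alpha_1\alpha_2n_3+\alpha_1\alpha_3n_2$. For every $i$ we have $\alpha_i\beta_i\ge1-2\kappa\ge\alpha_1^2\alpha_i^2$. Hence the first bracket is at least $\alpha_1w$.

For the second bracket, let $u=|\langle a_2a_3\rangle|$. By the Cauchy–Schwarz inequality, $u^2$ is at most each of $n_2(1+n_3)$, $n_3(1+n_2)$ and $m_1$. The second bracket is therefore at least

$$
\frac{u^2}{\alpha_1}\left(\frac{\alpha_1\alpha_2}{1+n_3}+\frac{\alpha_1\alpha_3}{1+n_2}+\alpha_1\beta_1\right)\ge\frac{u^2}{\alpha_1w}.
$$

Here we used the convexity of $1/x$, with the positive weights $\alpha_1\alpha_2$, $\alpha_1\alpha_3$, $\alpha_1\beta_1$, which sum to one.

The total is at least $n_1\alpha_1w+u^2/(\alpha_1w)\ge2u\sqrt{n_1}\ge2|\langle A\rangle|$. This proves Eq. (16). Optimizing the three parameters gives our second witness.

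> **Fourth-order witness.** A state is genuinely entangled if
> $$G_4=|\langle A\rangle|-\frac12\sum_i\ \inf_{0<\alpha\le\sqrt\kappa}\left(\alpha v_i+\frac{m_i}{\alpha}\right)>0 .$$
> When all $m_i\le\kappa v_i$, this reads
> $$G_4=|\langle a_1a_2a_3\rangle|-\sum_i\sqrt{\langle N_i(1-N_j-N_k)\rangle\langle N_jN_k\rangle}. \tag{17}$$

If all $0<m_i\le\kappa n_i$, the choice $\alpha_i^2=m_i/n_i$ shows that $G_4>G_1$. Two cases outside that region also show a large gain:

- The lowest-order steady-state cavity moments of [4], for equal decay rates, have $n_i=n$ and $m_i=n/2$. The threshold on $|\langle A\rangle|$ falls from $2.12\,n$ to $1.17\,n$.
- The state $\sqrt{1-n}\,|000\rangle+\sqrt n\,|111\rangle$ is detected by $G_1$ for $0<n<0.1$, and by $G_4$ for $0<n<0.349$.

### 5.2 Optimality and the failure of $G_2$

For any $\tilde v_i,\tilde m_i>0$ and small $\epsilon$, consider the equal mixture of the three product states

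$$
\left(\sqrt{1-3\epsilon\tilde v_i}\,|0\rangle+\sqrt{3\epsilon\tilde v_i}\,|1\rangle\right)_i\otimes\left(\sqrt{1-3\epsilon\tilde m_i}\,|00\rangle+\sqrt{3\epsilon\tilde m_i}\,|11\rangle\right)_{jk}.
$$

This mixture is biseparable. Up to terms of order $\epsilon^2$, its moments are

$$
v_i=\epsilon\tilde v_i,\qquad m_i=\epsilon\tilde m_i,\qquad\langle A\rangle=\epsilon\sum_i\sqrt{\tilde v_i\tilde m_i}.
$$

It saturates the threshold in Eq. (17) as $\epsilon\to0$. Thus, in the region $0<m_i\le\kappa v_i$, no valid threshold that is continuous and homogeneous of degree one in the $n_i$ and $m_i$ can be lower than ours.

Now take $\tilde v_i=3$ and $\tilde m_i=1$. Then

$$
G_2=|\langle A\rangle|-\max_i\sqrt{n_im_i}=(3\sqrt3-\sqrt5)\,\epsilon+O(\epsilon^2)>0 .
$$

So $G_2$, proposed in [3] and restated in [8], reports genuine entanglement in a biseparable state. Its derivation bounds the moments of a component by those of the mixture, which is correct only when the component's probability is included.

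The current version of the experiment [4] uses $G_1$ and is unaffected. Since [8, 9] associate that experiment with the maximum form, its authors may already have noticed the problem.

## 6 Conclusions

We have proven that the genuine entanglement produced by ideal 3SPDC has no temperature threshold. It appears at arbitrarily short times, does not depend on the self-adjoint extension, and survives any transmissivity above $1/3$. It also tolerates Kerr terms up to a size that falls only polynomially with the thermal occupation.

The result has limits. It assumes a classical pump, the rotating-wave approximation, and loss that acts after the interaction. At high temperatures or short times, our proof relies on rare events with many photons and guarantees only a very small $\chi_0$, so we do not claim that present devices reach that regime. We do not claim that the threshold $1/3$ or the exponent $12$ is optimal, and we have not decided whether exact revivals occur.

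The witness $G_4$ makes no assumption about the dynamics, and it can be evaluated on the moments already measured in [4].
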